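# Probability-free derivation of viscous continuum equations from particle dynamics with retarded interactions

Claude

*Autonomous unpublished manuscript*

Closed equations of a viscous continuous medium are derived, with error bounds, from Newton's equations for smoothed particles with a retarded pair potential. No ensemble, noise or friction force is used. Retardation produces a bulk viscosity equal to minus the first moment of the potential divided by the signal speed. For slow flows the compressible Navier–Stokes equations with this viscosity are shown to hold on the viscous time scale. For potential flows of arbitrary Reynolds number the approach to equilibrium is proved, and for one class of potentials the error bound is uniform over all times.

## 1. Introduction

Continuum mechanics is usually connected with particle dynamics through statistical physics. Deng, Hani and Ma [1] derived the Navier–Stokes–Fourier system from hard spheres in this way, starting from random configurations. For individual configurations, Oelschläger [2] obtained the compressible Euler equations, and related limits are proved in [3, 4]. These limit equations are reversible. To our knowledge, this method has given viscous equations only when friction is inserted into Newton's law, as in [5].

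A different source of irreversibility, the retardation of interactions, was proposed in [6]. Zubkov [7] combined it with Kuz'menkov's smoothing operator and obtained an equation for the local density (Eqs. (29) and (35) of [7]). His result leaves three questions open. First, the equation contains the unknown momentum flux tensor, so it is not closed. Second, it comes from truncated expansions whose error is not estimated. Third, it is irreversible only in the sense of not being invariant under $t\to-t$, which permits amplification as well as damping.

Zakharov and Zubkov [8] later computed the energy balance to first order in $1/c$. They found that its sign is governed by the Fourier transform of $|x|U(x)$; see also the review [9]. That calculation is formal and does not give a hydrodynamic limit.

The aim of this paper is to answer all three questions for cold flows of smoothed particles. Theorem 1 bounds the distance between the particle system and a closed, local, dissipative continuum equation, uniformly in the number of particles. Theorems 2 and 3 identify the viscous correction to the Euler equations and derive the Navier–Stokes equations. Theorem 4 proves relaxation to equilibrium.

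The method is that of modulated energy [2, 3, 10]. Testing a memory kernel for positivity by its Fourier transform is standard [11]. The reduction of periodic sound waves to Burgers equations is known for the Navier–Stokes system [12, 13]. What is new is the control of the retarded terms as the range of the potential tends to zero, and the resulting limit theorems.

## 2. Smoothing of the microscopic density and the equations of motion of the particles

Consider $N$ particles of mass $1/N$ on the torus $\mathbb R^3/(2\pi\mathbb Z)^3$, whose volume is normalized to one. We write $f_k$ for Fourier coefficients, $\langle f,g\rangle=\int fg\,dx$, and $\hat f$ for the Fourier transform on $\mathbb R^3$.

The microscopic density is $\mu=N^{-1}\sum_i\delta_{x_i(t)}$. As in [7], smoothing multiplies the collective coordinates $\mu_k$ by a form factor. We use a smooth cell of radius $\ell\le1$:

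$$n=S\mu,\qquad (Sf)_k=F_kf_k,\qquad F_k=(1+|\ell k|^m)^{-8/m},\tag{1}$$

where $m\ge 2$ is even. For all real vectors $k,k'$,

$$F_{k'}\le C(1+|k-k'|)^8F_k,\qquad(\ell^{-1}+|k|)\,|\nabla F_k|\le CF_k,\qquad|1-F_k^2|\le C|\ell k|^m.\tag{2}$$

The pair potential is $\varepsilon^{-3}U(x/\varepsilon)$, with $U$ radial and range $\varepsilon\le1$. The signal speed $c$ is fixed, and $\tau=\varepsilon/c$. The retarded potential and Newton's law are

$$\Phi(x,t)=a_0\,n(x,t)+\int_{\mathbb R^3}U(y)\,n(x-\varepsilon y,\;t-\tau|y|)\,dy,\qquad\ddot x_i=-\nabla(S\Phi)(x_i,t).\tag{3}$$

Thus each particle is a rigid cloud, and the action of a cloud on itself is included. The term with $a_0\ge0$ is an optional instantaneous repulsion of overlapping clouds; [7] corresponds to $a_0=0$.

The particles are held at their initial positions for $t<0$ and released with arbitrary velocities $v_i(0)$. Since $\sum|k|^2F_k^2<\infty$, the forces are bounded and Lipschitz. Picard iteration therefore gives a unique global solution.

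Put $W(r)=-rU(r)$. We assume that $W\in C^1[0,\infty)$, that $|W|+|W'|\le C(1+r)^{-5}$, and that

$$a=a_0+\int U\,dy>0,\qquad\eta=-\frac1c\int|y|\,U\,dy>0.\tag{4}$$

The viscosity will be $\nu=\varepsilon\eta$. In the notation of [7], $\nu=-\int U_{eff}\,dx$. Two cases are treated.

**Case I (general potential).** Here $\ell=\varepsilon^\gamma$ with $0<\gamma<1/8$, and $m\ge2/\gamma$. Nothing beyond (4) is required of $U$, and $a_0$ may vanish. An example is the purely retarded Morse potential $U=be^{-2r}-e^{-r}$ with $8<b<16$. For it, $a=\pi(b-8)$ and $\eta=3\pi(16-b)/(2c)$.

**Case II (a single microscopic length).** Here $\ell=\varepsilon$, $\hat W\ge0$ and $\inf(a_0+\hat U)>0$. One may take $m=2$, for which the smoothing kernel is positive. The condition $\hat W\ge 0$ gives the dissipative sign in the first-order energy balance of [8]. It forces $\int U<0$, so $a_0>0$ is needed. An example is $U=-e^{-r}/r$ with $a_0>4\pi$, for which $a=a_0-4\pi$ and $\eta=8\pi/c$.

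In both cases $\ell^m\le\varepsilon^2$. Integration over angles in (3) gives $S\Phi=L[\mu]$, where

$$L[f]_k(t)=F_k^2\Big(a_0f_k(t)+\int_0^\infty K(\varepsilon k,r)f_k(t-\tau r)\,dr\Big),\qquad K(\xi,r)=-4\pi W(r)\frac{\sin|\xi|r}{|\xi|}.\tag{5}$$

The kernel satisfies

$$\int_0^\infty K\,dr=\hat U,\qquad\int_0^\infty rK\,dr=-\hat W,\qquad|K|+|\nabla_\xi(\xi K)|\le Cr|W|,\qquad|\xi K|\le C|W|.\tag{6}$$

We measure the distance between the particles and continuum fields $(\rho,u)$ by

$$H(t)=\frac1N\sum_i|v_i-u(x_i,t)|^2+\|\mu-\rho\|_\ell^2,\qquad\|f\|_\ell=\|Sf\|_{L^2}.\tag{7}$$

When $H$ is small, $n$ is close to $\rho$ in $L^2$. The mass flux and the momentum flux tensor, tested against a smooth function, are then within $O(H^{1/2})$ of $\rho u$ and $\rho u\otimes u$. Changing $(\rho,u)$ by $O(\varepsilon^2)$ in the maximum norm changes $H^{1/2}$ by $O(\varepsilon^2)$.

Configurations with small $H(0)$ can be built without randomness. Let $\rho(0)>0$ have unit mass and let $N$ be a cube. Slice the torus into $N$ boxes of mass $1/N$ and diameter $O(N^{-1/3})$. Put one particle anywhere in each box, with $v_i=u(x_i,0)$. Then $|(\mu-\rho)_k|\le C|k|N^{-1/3}$, so

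$$H(0)^{1/2}\le CN^{-1/3}\ell^{-5/2}.$$

Hence $H(0)<\varepsilon^4$ holds on a nonempty open set of configurations once $N$ exceeds a fixed power of $1/\varepsilon$.

## 3. The closed equation of motion with retarded interactions

The continuum equations are

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\partial_tu+u\cdot\nabla u+a\nabla\rho=\nu\nabla\operatorname{div}(\rho u)+h.\tag{8}$$

The residual $h$ is kept so that approximate solutions can be used. For $h=0$, system (8) is a closed local form of Eq. (35) of [7], and it is dissipative:

$$\frac{d}{dt}\int\tfrac12(\rho|u|^2+a\rho^2)\,dx=-\nu\int(\operatorname{div}\rho u)^2dx.$$

Define $\|f\|_*=\sum_k(1+|k|)^{m+17}|f_k|$ and

$$\alpha(t)=\|\rho-1\|_*+\|\partial_t\rho\|_*+\|\partial_t^2\rho\|_*+\|u\|_*+\|\partial_tu\|_*.$$

**Theorem 1.** *Let $(\rho,u)$ be a smooth solution of (8) on $[0,T]$ with $\alpha\le A$. In case I the constant $A$ is arbitrary. In case II it is a sufficiently small constant determined by $U,a_0,c,m$. Put*

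$$\Lambda=\int_0^T(\alpha+\varepsilon^{2-8\gamma})\,dt\ \ \text{(case I)},\qquad\Lambda=\int_0^T(\alpha+\alpha^2/\varepsilon)\,dt\ \ \text{(case II)}.$$

*Then every solution of (3) satisfies*

$$\sup_{[0,T]}H^{1/2}\le Ce^{C\Lambda}\Big(H(0)^{1/2}+\varepsilon^2+\int_0^T\|h\|_\infty dt\Big),\tag{9}$$

*provided, in case I, that the right side is less than 1. The constant $C$ does not depend on $N$, $\varepsilon$, $T$ or the configuration.*

The proof occupies the rest of this section. Set $\rho(t)=\rho(0)$ for $t<0$, and write

$$\sigma=\mu-\rho,\qquad w_i=v_i-u(x_i,t),\qquad q=\frac1N\sum_iw_i\delta_{x_i},\qquad Y(t)=\sup_{[0,t]}H^{1/2}.$$

By (2) and Young's inequality, $\|\sigma u\|_\ell\le C\alpha\|\sigma\|_\ell$.

### A. Expansion in the retardation time

Let $f_k$ be continuous, constant for $t\le0$, and $C^2$ on $[0,T]$. We claim that

$$\int_0^T\big|L[f]_k-F_k^2(af_k+\nu\dot f_k)\big|\,dt\le C\varepsilon^2F_k^2\Big(|\dot f_k(0)|+\int_0^T\big(|k|^2|f_k|+|k||\dot f_k|+|\ddot f_k|\big)dt\Big).\tag{10}$$

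Write $f_k(t-\tau r)=f_k(t)-\tau r\dot f_k(t)+\text{remainder}$. The second derivative of $f_k$ is $\ddot f_k$ on $(0,T)$ plus a point mass $\dot f_k(0)$ at zero. By Taylor's formula, the $L^1(0,T)$ norm of the remainder is at most

$$\tfrac12(\tau r)^2\Big(|\dot f_k(0)|+\int_0^T|\ddot f_k|\,dt\Big).$$

By (6), the first two terms contribute $F_k^2[(a_0+\hat U(\varepsilon k))f_k+\tau\hat W(\varepsilon k)\dot f_k]$ to $L[f]_k$. Now $|\hat U(\xi)-\hat U(0)|\le C|\xi|^2$, $|\hat W(\xi)-\hat W(0)|\le C|\xi|$ and $\tau\hat W(0)=\nu$. This proves (10).

Define

$$R=\partial_tu+u\cdot\nabla u+\nabla L[\rho]=h+\nabla\big(L[\rho]-a\rho-\nu\partial_t\rho\big).$$

Estimate (10), the last bound in (2), and $\ell^m\le\varepsilon^2$ give

$$\int_0^T\|R\|_\infty dt\le\int_0^T\|h\|_\infty dt+C\varepsilon^2(A+\Lambda).\tag{11}$$

### B. Energy balance

Subtracting the continuum equations from the particle equations gives the exact relations

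$$\partial_t\sigma+\operatorname{div}(\sigma u)+\operatorname{div}q=0,\qquad\dot w_i=-\big(\nabla L[\sigma]+R+w_i\cdot\nabla u\big)(x_i,t).\tag{12}$$

Freeze $\sigma$ at the value $\sigma(T)$ for $t>T$. Since $L$ is causal, this does not change $L[\sigma]$ on $[0,T]$. In each case we shall decompose

$$L[\sigma]=\psi+\Gamma\partial_t\sigma+e,$$

where $\Gamma$ is a space-time Fourier multiplier, even in $k$ and $\omega$, whose symbol satisfies

$$\Gamma_k(\omega)\ge0,\qquad|k|^2\Gamma_k(\omega)\le C\lambda F_k^2.\tag{13}$$

Here $\lambda=1$ in case I and $\lambda=1/\varepsilon$ in case II.

Multiply the second relation in (12) by $w_i/N$ and sum over $i$. For any potential $\phi$, the first relation gives

$$-\langle q,\nabla\phi\rangle=-\langle\partial_t\sigma,\phi\rangle-\langle\operatorname{div}(\sigma u),\phi\rangle.$$

Apply this to $\phi=\psi+\Gamma\partial_t\sigma$ and integrate over $[0,T]$.

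Let $B(f,g)=\int_{\mathbb R}\langle f,\Gamma g\rangle dt$, which is a nonnegative symmetric form, and let $g=1_{[0,T]}\operatorname{div}(\sigma u)$. The contribution of $\Gamma$ is

$$-B(\partial_t\sigma,\partial_t\sigma)-B(g,\partial_t\sigma)\le\tfrac14B(g,g)\le C\lambda\int_0^T\alpha^2Y^2dt,$$

by (13) and Plancherel's theorem. Consequently

$$\Big[\frac1{2N}\sum_i|w_i|^2\Big]_0^T+\int_0^T\langle\partial_t\sigma,\psi\rangle dt\le J+Y(T)\int_0^T\big(\|R\|_\infty+\|\nabla e\|_\infty+C(\alpha+\lambda\alpha^2)Y\big)dt,\tag{14}$$

where $J=\int_0^T\langle\sigma,u\cdot\nabla\psi\rangle dt$.

We also need a commutator bound. Put $\beta_0(k)=kF_k^2$. Symmetrizing under $(k,k')\to(-k',-k)$ gives

$$\langle\sigma,u\cdot\nabla S^2\sigma\rangle=\frac i2\sum_{k,k'}\bar\sigma_{k'}\sigma_k\,u_{k'-k}\cdot\big(\beta_0(k)-\beta_0(k')\big).$$

By (2) and the mean value theorem, $|\beta_0(k)-\beta_0(k')|\le C(1+|k-k'|)^{17}F_kF_{k'}$. Hence

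$$|\langle\sigma,u\cdot\nabla S^2\sigma\rangle|\le C\alpha\|\sigma\|_\ell^2.\tag{15}$$

### C. Case I

Take $\psi=aS^2\sigma$ and $\Gamma_k=\nu F_k^2/(1+\varepsilon|k|^2)$, so that (13) holds. The second term on the left of (14) is the increment of $\frac a2\|\sigma\|_\ell^2$, and $J$ is bounded by (15). It remains to estimate $e$. We do so assuming $Y(T)\le1$.

By definition, $|\sigma_k|\le Y/F_k$ and $|q_k|\le Y$. By (2), multiplication by $u$ or $\partial_tu$ preserves bounds of the form $(1+|k|)^j/F_k$, $j=0,1$, up to a factor $CA$. Therefore (12) gives

$$|\dot\sigma_k|\le C|k|Y/F_k.$$

The Cauchy–Schwarz inequality in (5) gives $\|\nabla L[\sigma]\|_\infty\le C\ell^{-5/2}Y$. Differentiate $q_k=N^{-1}\sum_i w_ie^{-ik\cdot x_i}$ and use (12) and $Y^2\le Y$:

$$|\dot q_k|\le C(\ell^{-5/2}+|k|)Y+\|R\|_\infty.$$

Differentiating the first relation in (12) now gives

$$|\ddot\sigma_k|\le C|k|\big((|k|/F_k+\ell^{-5/2})Y+\|R\|_\infty\big).$$

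The coefficient $e_k$ is the expression estimated in (10), with $f=\sigma$, plus a term bounded by $\eta\varepsilon^2|k|^2F_k^2|\dot\sigma_k|$. Multiply by $|k|$ and sum, using $\sum|k|^jF_k\le C\ell^{-3-j}$ for $j\le4$. The result is

$$\int_0^T\|\nabla e\|_\infty dt\le C\varepsilon^2\ell^{-5}\Big(Y(0)+\int_0^T\|R\|_\infty dt\Big)+C\varepsilon^2\ell^{-8}\int_0^TY\,dt.\tag{16}$$

Here $\varepsilon^2\ell^{-5}\le1$ and $\varepsilon^2\ell^{-8}=\varepsilon^{2-8\gamma}$.

### D. Case II

Now the retardation time is comparable with the period of the shortest waves, so $L[\sigma]$ cannot be expanded. We take $e=0$ and let $\psi$ be the half-retarded, half-advanced part:

$$\psi_k(t)=F_k^2\Big(a_0\sigma_k(t)+\frac12\int_{\mathbb R}K(\varepsilon k,|r|)\,\sigma_k(t-\tau r)\,dr\Big).$$

*The odd part.* We have $\sigma(t-\tau r)-\sigma(t+\tau r)=-\int_{-\tau r}^{\tau r}\partial_t\sigma(t-t')\,dt'$. So $L[\sigma]-\psi=\Gamma\partial_t\sigma$ with $\Gamma_k(\omega)=\tau F_k^2G(\varepsilon k,\tau|\omega|)$, where

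$$G(\xi,\omega)=\frac{4\pi}{|\xi|\omega}\int_0^\infty W(r)\sin(|\xi|r)\sin(\omega r)\,dr=\frac1{2|\xi|\omega}\int_{||\xi|-\omega|}^{|\xi|+\omega}z\,\hat W(z)\,dz.$$

The second form follows from $z\hat W(z)=4\pi\int_0^\infty rW\sin(zr)\,dr$. It shows that $G$ is a weighted average of $\hat W$, so $G\ge0$.

If $\omega\ge|\xi|/2$, the first form gives $G\le C|\xi|^{-2}$. If $\omega<|\xi|/2$, the average involves only $z>|\xi|/2$. Integration by parts gives $z^2\hat W(z)\le4\pi\int|(rW)'|dr$, so the same bound holds. This proves (13).

*Work of the even part.* For a function $f$ that is constant on each side of $[0,T]$, integration of $\frac d{dt}[\bar f(t)f(t-t')]$ gives

$$\operatorname{Re}\int_{\mathbb R}\dot{\bar f}(t)\big(f(t-t')+f(t+t')\big)dt=|f(T)|^2-|f(0)|^2.$$

Hence the second term on the left of (14) is the increment of

$$\tfrac12\sum_kF_k^2\big(a_0+\hat U(\varepsilon k)\big)|\sigma_k|^2.$$

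This quantity is comparable with $\|\sigma\|_\ell^2$.

*The transport term.* The part of $J$ containing $a_0$ is bounded by (15). Call the rest $J'$, and put

$$\tilde u=1_{[0,T]}u,\qquad t'=t-\tau r,\qquad\beta(k,r)=\tfrac12kF_k^2K(\varepsilon k,|r|).$$

The function $\beta$ is odd in $k$ and even in $r$. Symmetrizing under $(k,k',t,t')\to(-k',-k,t',t)$ gives

$$J'=\frac i2\sum_{k,k'}\iint_{\mathbb R^2}\bar\sigma_{k'}(t)\sigma_k(t')\Big[\tilde u_{k'-k}(t)\cdot\big(\beta(k,r)-\beta(k',r)\big)+\big(\tilde u_{k'-k}(t)-\tilde u_{k'-k}(t')\big)\cdot\beta(k',r)\Big]dt\,dr.$$

By (2) and (6),

$$|\nabla_k\beta|\le C(1+|r|)\,|W(|r|)|\,F_k^2,\qquad|\beta|\le C\varepsilon^{-1}|W(|r|)|\,F_k^2.$$

As in (15), the first term in the bracket contributes at most $CY(T)\int_0^T\alpha Y\,dt$.

The second term contributes at most

$$\frac C\varepsilon\iint|W(|r|)|\;\|\sigma(t)\|_\ell\,\|\sigma(t')\|_\ell\,\|\tilde u(t)-\tilde u(t')\|_*\,dt\,dr.$$

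Write $\tilde u(t)-\tilde u(t')$ as an integral over times $t''$ between $t$ and $t'$. The measure $d\tilde u(t'')$ consists of $\partial_tu\,dt''$ on $(0,T)$ and the jumps at $0$ and $T$. For such $t''$ we have $\|\sigma(t)\|_\ell\|\sigma(t')\|_\ell\le Y(T)Y(t'')$. For fixed $t''$ and $r$, the admissible $t$ fill an interval of length $\tau|r|$. Since $\tau/\varepsilon=1/c$, the factor $1/\varepsilon$ cancels, and

$$|J|\le CY(T)\int_0^T\alpha Y\,dt+C_1AY(T)^2.\tag{17}$$

The last term comes from the two jumps, and $C_1$ does not depend on $A$.

### E. End of the proof

In both cases the left side of (14) is the increment of a quantity comparable with $H$. Apply (14)–(17) on every interval $[0,T']$ with $T'\le T$, and take the supremum over $T'$. In case II, choose $A$ so small that the last term of (17) is absorbed. Division by $Y(T)$ gives

$$Y(T)\le C\Big(Y(0)+\int_0^T\|R\|_\infty dt\Big)+C\int_0^T\dot\Lambda(t)\,Y(t)\,dt,$$

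where $\dot\Lambda$ is the integrand defining $\Lambda$. The same inequality holds with $T$ replaced by any smaller time. Gronwall's lemma and (11) yield (9).

In case I this was proved while $Y\le1$. If the right side of (9) is less than 1, continuity shows that $Y$ never reaches 1. ∎

## 4. Particular cases of the closed equation

From now on $\varepsilon$ is small and $H(0)\le\varepsilon^2$. Constants may depend on the continuum data, but not on $\varepsilon$, $N$ or the configuration.

### A. Flows with arbitrary Mach number

**Theorem 2.** *In case I, let $(\rho^0,u^0)$ be a smooth solution on $[0,T]$ of the Euler equations, that is, of (8) with $\nu=0$ and $h=0$, and let $\rho^0>0$. Let $(\rho^1,u^1)$ solve the Euler equations linearized about it, with zero initial data and with the force $\eta\nabla\operatorname{div}(\rho^0u^0)$ in the velocity equation. Then, relative to $(\rho^0+\varepsilon\rho^1,\;u^0+\varepsilon u^1)$,*

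$$\sup_{[0,T]}H^{1/2}\le C\big(H(0)^{1/2}+\varepsilon^2\big).$$

*Proof.* The linearized system is symmetrizable hyperbolic, so $(\rho^1,u^1)$ exists and is smooth on $[0,T]$. Put

$$\rho=\rho^0+\varepsilon\rho^1,\qquad u=u^0+\varepsilon u^1-\varepsilon^2\rho^1u^1/\rho.$$

The continuity equation holds exactly and $h=O(\varepsilon^2)$. Both $\alpha$ and $\Lambda$ are bounded, so Theorem 1 applies. ∎

For $H(0)\le\varepsilon^4$ the error is smaller than the viscous correction by a factor $\varepsilon$. The leading deviation of the particles from the Euler flow is therefore the one given by (8).

### B. Slow flows: the Navier–Stokes equations

Viscosity changes a flow by a finite fraction over times of order $1/\varepsilon$. We follow the particles for that long when the Mach number is of order $\varepsilon$, so that the Reynolds number is finite. Consider the barotropic Navier–Stokes system with bulk viscosity $\nu$:

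$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\rho(\partial_tu+u\cdot\nabla u)+\nabla\frac{a\rho^2}2=\nu\nabla\operatorname{div}u.\tag{18}$$

The initial data are $(1+\varepsilon\varrho_0,\;\varepsilon u_0)$, with $\varrho_0,u_0$ smooth and $\int\varrho_0=0$. They may have vorticity. Let $M=m+22$.

**Theorem 3.** *In either case, suppose that the solution of (18) satisfies $\|(\rho-1,u)\|_{H^M}\le C_0\varepsilon$ on $[0,T_*/\varepsilon]$. Then*

$$\sup_{[0,T_*/\varepsilon]}H^{1/2}\le C\big(H(0)^{1/2}+\varepsilon^2\big).$$

*For arbitrary $\varrho_0,u_0$, the hypothesis holds with some $T_*>0$ and $C_0$ independent of $\varepsilon$.*

*Proof.* Sobolev's inequality and (18) give $\alpha\le C\varepsilon$, so $\Lambda\le C$. The solution satisfies (8) with

$$h=\nu\big(\rho^{-1}\nabla\operatorname{div}u-\nabla\operatorname{div}(\rho u)\big)=O(\varepsilon^3).$$

Thus $\int\|h\|_\infty dt\le C\varepsilon^2$, and Theorem 1 gives the bound.

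For the last assertion, put

$$E=\sum_{|j|\le M}\int\big(a|\partial^j(\rho-1)|^2+\rho|\partial^ju|^2\big)dx.$$

While $E$ is small, the inviscid terms contribute at most $CE^{3/2}$ to $\dot E$. This is the usual estimate for symmetric hyperbolic systems [14]. The viscous term contributes

$$2\nu\sum_j\int\partial^ju\cdot\big(\nabla\operatorname{div}\partial^ju+\rho\,[\partial^j,\rho^{-1}]\nabla\operatorname{div}u\big)dx\le-2\nu\|\operatorname{div}u\|_{H^M}^2+C\nu E\|\operatorname{div}u\|_{H^M}\le C\nu E^2.$$

So $\dot E\le CE^{3/2}$. Since $E(0)=O(\varepsilon^2)$, the energy remains $O(\varepsilon^2)$ up to a time $T_*/\varepsilon$. Existence follows from this a priori bound by the standard regularization. ∎

For $H(0)\le\varepsilon^4$ the flow has size $\varepsilon$ and the error has size $\varepsilon^2$. The relative error is thus $O(\varepsilon)$ throughout the viscous time scale.

## 5. Analysis of the equation of motion

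### A. Irreversible approach to equilibrium

Let $u_0$ be a gradient and let $\int\varrho_0=0$. No bound is placed on the size of these smooth functions, so the Reynolds number is arbitrary.

Let $p$ run over the primitive vectors of $\mathbb Z^3$, with $p$ and $-p$ counted separately, and put $e_p=p/|p|$. Let $f_p(\theta,s)$ be the $2\pi$-periodic solution of the Burgers equation

$$\partial_sf_p+\tfrac32\sqrt a\,|p|\,f_p\,\partial_\theta f_p=\tfrac12\eta|p|^2\,\partial_\theta^2f_p,\tag{19}$$

$$f_p(\theta,0)=\frac12\sum_{j\ne0}\big((\varrho_0)_{jp}+a^{-1/2}e_p\cdot(u_0)_{jp}\big)e^{ij\theta}.$$

With $\theta_p=p\cdot x-\sqrt a\,|p|t$ and $s=\varepsilon t$, define

$$\varrho_1=\sum_pf_p(\theta_p,s),\qquad u_1=\sqrt a\sum_pe_pf_p(\theta_p,s).$$

Every nonzero wave vector is an integer multiple of exactly two primitive vectors, $p$ and $-p$. Adding their contributions shows that $(\varrho_1,u_1)=(\varrho_0,u_0)$ at $t=0$.

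**Theorem 4.** *Relative to $(1+\varepsilon\varrho_1,\;\varepsilon u_1)$,*

$$H(t)^{1/2}\le C\big(H(0)^{1/2}+\varepsilon^2\big)$$

*for all $t\ge0$ in case II, and for $t\le\varepsilon^{8\gamma-2}$ in case I. If $H(0)\le\varepsilon^4$, then on the same time intervals*

$$\|n(t)-1\|_{L^2}+\Big(\frac1N\sum_i|v_i(t)|^2\Big)^{1/2}\le C\big(\varepsilon e^{-\nu t/2}+\varepsilon^2\big).\tag{20}$$

*Proof.* We construct an approximate solution of (8) and apply Theorem 1.

*Decay of the profiles.* Put $\kappa_p=3\sqrt a/(2\eta|p|)$. The Hopf–Cole substitution $f_p=-\kappa_p^{-1}\partial_\theta Z/Z$ turns (19) into the heat equation $\partial_sZ=\frac12\eta|p|^2\partial_\theta^2Z$. The datum $Z(0)=\exp(-\kappa_p\partial_\theta^{-1}f_p(0))$ is periodic because $f_p(0)$ has zero mean.

The functions $Z$ and $1/Z$ are bounded in every $H^j$, uniformly in $p$ and $s$. The function $\partial_\theta Z$ has zero mean, so it decays at the rate $\eta|p|^2/2$. Since $\partial_\theta Z(0)=-\kappa_pf_p(0)Z(0)$, we obtain

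$$\|f_p(s)\|_{H^j}\le C_je^{-\eta s/2}\|f_p(0)\|_{H^j}\qquad(j\ge1).\tag{21}$$

The right side decreases faster than any power of $|p|$. By (19), the derivatives with respect to $s$ obey bounds of the same kind.

*The second approximation.* Set

$$\rho=1+\varepsilon\varrho_1+\varepsilon^2\varrho_2,\qquad u'=\varepsilon u_1+\varepsilon^2u_2,$$

and treat $t$ and $s$ as independent variables. Write the viscous term in (8) as $-\nu\nabla\partial_t\rho$. The terms of order $\varepsilon$ cancel. Since $u_1$ is a gradient, those of order $\varepsilon^2$ cancel if

$$\begin{aligned}\partial_t\varrho_2+\operatorname{div}u_2&=-\partial_s\varrho_1-\operatorname{div}(\varrho_1u_1),\\ \partial_tu_2+a\nabla\varrho_2&=-\partial_su_1-\tfrac12\nabla|u_1|^2-\eta\nabla\partial_t\varrho_1.\end{aligned}\tag{22}$$

First take the terms involving a single $p$. The two right sides are

$$g_p=-\partial_sf_p-\sqrt a\,|p|\,\partial_\theta(f_p^2),\qquad e_p\big(-\sqrt a\,\partial_sf_p-a|p|f_p\partial_\theta f_p+\eta\sqrt a\,|p|^2\partial_\theta^2f_p\big).$$

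By (19), the second equals $-\sqrt a\,g_pe_p$. The function $g_p$ has zero mean. So this part of (22) is solved by $\varrho_2=0$ and $u_2=e_p|p|^{-1}\partial_\theta^{-1}g_p$.

The remaining terms are proportional to $e^{i(k\cdot x-\omega t)}$, where

$$k=jp+j'p',\qquad\omega=\sqrt a\,(j|p|+j'|p'|),\qquad p\ne p',\qquad jj'\ne0.$$

They are divergences or gradients, so they vanish if $k=0$. For $k\ne0$ we seek $u_2$ as a gradient. Then (22) becomes a $2\times2$ linear system with determinant

$$a|k|^2-\omega^2=2ajj'\big(p\cdot p'-|p||p'|\big).$$

If $p'\ne-p$, the integer vector $p\times p'$ is nonzero, and

$$|p||p'|-p\cdot p'=\frac{|p\times p'|^2}{|p||p'|+p\cdot p'}\ge\frac1{2|p||p'|}.$$

The same lower bound is clear for $p'=-p$. Solving the system therefore costs only powers of $j,j',|p|,|p'|$. By (21), the series for $\varrho_2$ and $u_2$ converge with all derivatives and are $O(e^{-\eta s/2})$. The function $\varrho_2$ has zero mean.

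*Conclusion.* The pair $(\rho,u')$ satisfies both equations up to residuals $O(\varepsilon^3e^{-\nu t/2})$, together with all their derivatives. The residual $z$ of the continuity equation has zero mean. Replace $u'$ by

$$u=u'-\rho^{-1}\nabla\Delta^{-1}z.$$

The continuity equation now holds exactly, and

$$\alpha\le C\varepsilon e^{-\nu t/2},\qquad\|h\|_\infty\le C\varepsilon^3e^{-\nu t/2}.$$

On the stated intervals it follows that $\Lambda\le C$ and $\int\|h\|_\infty dt\le C\varepsilon^2$. Moreover $(\rho,u)$ differs from $(1+\varepsilon\varrho_1,\varepsilon u_1)$ by $O(\varepsilon^2)$. Theorem 1 gives the first bound, and (21) then gives (20). ∎

Consider case II with nonzero $(\varrho_0,u_0)$. The left side of (20) starts at order $\varepsilon$, falls to $O(\varepsilon^2)$, and stays there forever. This holds for every configuration in the open set $H(0)<\varepsilon^4$, and also for its image under reversal of all velocities.

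For $c=\infty$ such behaviour is impossible. The system is then Hamiltonian with compact energy shells, and Poincaré's recurrence theorem applies. The irreversibility in (20) is therefore due to the retardation.

### B. Shear flows

The flow $\rho=1$, $u=\varepsilon(g(x_2),0,0)$ is a stationary solution of (18) for every smooth periodic $g$. By Theorem 3, particles with $H(0)\le\varepsilon^4$ follow it up to time $T_*/\varepsilon$, for every fixed $T_*$, with relative error $O(\varepsilon)$. Over the same time, sound waves lose a finite fraction of their amplitude. The retardation of a scalar potential thus gives bulk viscosity but no shear viscosity of the same order.

## 6. Summary and conclusions

We have derived closed dissipative continuum equations from Newton's law with retarded interactions, *for every configuration close to a smooth cold flow* and with explicit error bounds. The squared sound speed and the viscosity are given by the two integrals (4). Slow flows obey the *Navier–Stokes equations* (18) on the viscous time scale. Slow potential flows of arbitrary Reynolds number *relax to equilibrium*, and in case II they never return.

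The results have definite limits. The particles are rigid clouds with a static past, and each interacts with many others. In case I the smoothing kernel changes sign and the time interval is finite, although much longer than the relaxation time. In case II an instantaneous repulsion is required. The thermal motion is small, so no equation for the temperature is obtained. Shear viscosity, as Section 5B shows, does not arise from this mechanism on the time scale considered.
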